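\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\e}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Power}{\mathrm{Power}}

\title{Simplifying Conformal Selection With Optimal Power: A Binomial Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the likelihood-ratio selection procedure of Qin, Liu, Li and Huang asymptotically controls the false discovery rate (FDR). The number of null units below a cutoff is conditionally binomial. We apply this fact once to the test sample and once to the calibration sample, and then sum fourth moments over the calibration ranks. No uniform law of large numbers is needed, and the resulting finite-sample bound requires only that the fitted score have no atoms. The bound gives FDR control whenever the test sample is of smaller order than the calibration sample, and this range cannot be enlarged. The same estimate yields the limiting FDR and, with the Neyman--Pearson inequality, asymptotic optimality. Examples show that the original statements of these last two results each need a qualification, which we supply.
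\end{abstract}

\section{Introduction}

Conformal selection uses a labeled calibration sample to decide which unlabeled test units are likely to have large outcomes. \citet{JC} introduced the framework and controlled the false discovery rate (FDR) through conformal p-values. \citet{QLLH} proposed a more direct procedure. It orders the units by a fitted likelihood ratio and takes the largest cutoff at which the proportion of null calibration units stays within the target level. Their main result, Theorem~1, states that the FDR is asymptotically controlled, even under a wrong working model, and gives a formula for its limit. Their Theorem~2 adds that an adjusted procedure has optimal power when the model is correct.

The difficulty is that the cutoff is chosen with the same labels that estimate its error rate. That estimate is a ratio, need not be monotone in the cutoff, and may have a small denominator. The textbook remedy is a uniform law of large numbers for the numerator and the denominator, together with an argument for cutoffs at which both vanish. The proofs of \citet{QLLH} are in a supplement available on request, which we have not seen. Their hypotheses of compactness and continuity are the usual ones for a uniform law.

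Similar cutoffs arise in selective classification. The closest analysis we know is that of \citet{A26}, who treats one test point by leave-one-out stability and obtains a remainder that counts the visits of the running error rate to a thin band. \citet{LEC} and \citet{SRRH} study cutoffs that carry an added finite-sample correction, and hence different procedures.

Our approach is to work one calibration rank at a time. At rank $k$, the estimation error has fourth moment of order $k^{-2}$, and the chance that any test unit is selected is at most $km/n$, where $n$ and $m$ are the calibration and test sizes. The first bound is summable and the second tends to zero. This has three consequences.

\begin{enumerate}
\item \textbf{An Elementary Proof of FDR Control:} One sum handles all cutoffs, small and large. Empirical process theory, stability analysis, compactness and convergence of the fitted model play no part.
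\item \textbf{A Stronger Conclusion:} The bound is explicit and two-sided. It identifies the limiting FDR and allows $m$ to grow, provided that $m=o(n)$.
\item \textbf{Optimality With Its Exact Hypotheses:} The same estimate gives the power result. We specify the competing rules and show that the result is false if they are unrestricted.
\end{enumerate}

The ingredients are classical. The expression for the FDR of a fixed region is due to \citet{Storey}; see also \citet[Section~2]{SRRH}. The binomial law of the errors among accepted calibration units is used for confidence bounds by \citet{GE} and \citet{LTT}. Summing fourth moments is the device of \citet{Cantelli}, and summing over rules indexed by sample points goes back to sample compression \citep{LW}. The comparison of regions is that of \citet{NP}, applied to selection by \citet{SC}, \citet{JC} and \citet{BJ}. What we add is the sum over ranks weighted by the probability of making a selection. Every fact taken from these sources is proved below.

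Section~2 recalls the procedure, Section~3 states the results, Section~4 gives examples, and Section~5 concludes. Complete proofs follow in the supplementary material at the end of this paper.

\section{Selection by Likelihood Ratio With a Calibrated Cutoff}

Let $(\bX_i,Y_i)$, $1\le i\le n+m$, be i.i.d.\ copies of $(\bX,Y)$. The first $n$ pairs are the calibration data. For the remaining $m$ test units, only the covariates are seen. Given a constant $c$, call unit $i$ \emph{null} if $Y_i\le c$, and put $\pi_0=\Pr(Y\le c)$. A selection $\mS\subset\{1,\ldots,m\}$ is judged by
\[
\FDR(\mS)=\e\left[\frac{\sum_{j\in\mS}I(Y_{n+j}\le c)}{1\vee|\mS|}\right],
\qquad
\Power(\mS)=\e\left[\frac{\sum_{j\in\mS}I(Y_{n+j}>c)}{1\vee\sum_{j=1}^m I(Y_{n+j}>c)}\right].
\]

Let $F(c\mid\bx;\theta)$ be a working model for $\Pr(Y\le c\mid\bX=\bx)$. As in \citet[Section~2 and Algorithm~1]{QLLH}, the estimate $\widehat\theta_n$ is pretrained, that is, computed from training data independent of the calibration and test samples. The score of unit $i$ is
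\[
\eta_i=R(\bX_i;\widehat\theta_n),\qquad\text{where}\quad
R(\bx;\theta)=\frac{F(c\mid\bx;\theta)}{1-F(c\mid\bx;\theta)}.
\]
Those authors work under the following assumptions.

\begin{condition}\label{cond}
(i) The map $\theta\mapsto F(c\mid\bx;\theta)$ is continuous on a compact set $\Theta$. (ii) The estimate $\widehat\theta_n\in\Theta$ tends in probability to some $\theta^*\in\Theta$. (iii) For each $\theta\in\Theta$, the distribution of $F(c\mid\bX;\theta)$ has no atoms.
\end{condition}

By (iii), the scores are almost surely finite and distinct. Write $\eta_{(1)}<\cdots<\eta_{(n)}$ for the ordered calibration scores, and set $\eta_{(0)}=-1$. Let $V_k$ count the nulls among the $k$ calibration units with the smallest scores, and define
\[
\widehat q_k=V_k/k\quad(\widehat q_0=0),\qquad
\mS_k=\{j:\eta_{n+j}\le\eta_{(k)}\}.
\]
At level $a\in(0,1)$, Algorithm~1 of \citet{QLLH}, in the form given in their Section~3.1, computes
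\begin{equation}\label{K}
K=\max\{0\le k\le n:\widehat q_k\le a\},
\end{equation}
sets $\eta_n^{\rm opt}=\eta_{(K)}$, and returns $\mS_K$.

\section{Error Control and Power Through Calibration Ranks}

\subsection{Asymptotic FDR Control}

Define
\[
\delta_{n,m}=3\left\{\sum_{k=1}^\infty\frac{\min(1,km/n)}{k^2}\right\}^{1/4}.
\]
By dominated convergence, $\delta_{n,m}\to0$ as $m/n\to0$.

\begin{theorem}\label{thm1}
\textup{(a)} Under Condition~\ref{cond}(iii) alone, for all $n$ and $m$,
\begin{gather}
\FDR(\mS_K)\le a+\delta_{n,m},\label{upper}\\
\bigl|\FDR(\mS_K)-\min(a,\pi_0)\Pr(\mS_K\ne\varnothing)\bigr|\le\delta_{n,m}+n^{-1/2}.\label{twosided}
\end{gather}
In particular, $\limsup_{n\to\infty}\FDR(\mS_K)\le a$ if $m$ is fixed or, more generally, if $m=o(n)$.

\textup{(b)} Let $m$ be fixed, let all of Condition~\ref{cond} hold, and let $\eta_n^{\rm opt}$ tend in probability to a constant $\eta^{\rm opt}$. With $b=\Pr\{R(\bX;\theta^*)\le\eta^{\rm opt}\}$,
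\[
\lim_{n\to\infty}\FDR(\mS_K)=\min(a,\pi_0)\{1-(1-b)^m\}.
\]
\end{theorem}

Part (a) contains the first assertion of Theorem~1 of \citet{QLLH}, under fewer assumptions. Inequality \eqref{upper} also holds for any other choice of a rank with $\widehat q_k\le a$, so it does not depend on how ties in empirical power are broken. Part (b) is their second assertion whenever $\pi_0\ge a$. Their formula has $a$ in place of $\min(a,\pi_0)$, which is incorrect when $\pi_0<a$; see Example~\ref{ex1}.

\subsection{Asymptotic Optimality}

Fix $m$ and write $\varphi(u)=1-(1-u)^m$. To recover the factor $\varphi(b)$ lost in Theorem~\ref{thm1}(b), \citet{QLLH} run their algorithm at level $\widetilde a=a/\varphi(\widehat b)$, where $\widehat b$ is the fraction of calibration scores at or below the cutoff. We take $a/0=\infty$. The definition has two readings. In the \emph{two-pass} reading, $\widehat b=K/n$ comes from a first run at level $a$. In the \emph{implicit} reading, $\widehat b$ comes from the run at level $\widetilde a$ itself, provided that this equation has a solution. We treat both through the explicit rank
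\[
K^*=\max\{0\le k\le n:\widehat q_k\,\varphi(k/n)\le a\}.
\]

As competitors we take rules $\{j:\bX_{n+j}\in B_n\}$, where the region $B_n$ is independent of the test sample and may depend on the training and calibration data. Let $\mathcal C$ be the class of such rules whose FDR given $B_n$ is at most $a+o_p(1)$. It includes every rule with nonrandom regions and $\limsup\FDR\le a$.

\begin{theorem}\label{thm2}
Suppose that Condition~\ref{cond} holds and that $F(c\mid\bx;\theta^*)=\Pr(Y\le c\mid\bX=\bx)$.

\textup{(a)} The rule $\mS_{K^*}$ belongs to $\mathcal C$. In particular, $\limsup_{n\to\infty}\FDR(\mS_{K^*})\le a$.

\textup{(b)} Every rule $\mathcal T$ in $\mathcal C$ satisfies $\limsup_{n\to\infty}\{\Power(\mathcal T)-\Power(\mS_{K^*})\}\le0$.

\textup{(c)} The selection at level $\widetilde a$ equals $\mS_{K^*}$ in the implicit reading and contains $\mS_{K^*}$ in the two-pass reading. Hence \textup{(b)} holds for it in either reading.
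\end{theorem}

Theorem~2 of \citet{QLLH} is worded as a comparison with all rules that asymptotically control the FDR. We do not prove it in that generality, because it is then false; see Example~\ref{ex3}. This agrees with \citet{HR}, who found that the optimal policy under an FDR constraint uses a cutoff that depends on all the test statistics.

\section{Examples}

In each example, $X$ is uniform on $(0,1)$ and $\Theta$ is a single point. Condition~\ref{cond} holds in all three.

\begin{example}[The limit involves $\pi_0$]\label{ex1}
Let the true and working models be $F(c\mid x)=ax$. Then $\widehat q_n\to\pi_0=a/2$, so $K=n$ with probability tending to one. Hence $\eta^{\rm opt}=a/(1-a)$ and $b=1$. Asymptotically every test unit is selected, and the FDR tends to $a/2$ rather than $a$.
\end{example}

\begin{example}[The range $m=o(n)$ is sharp]\label{ex2}
Let $Y$ be independent of $X$ with $\pi_0=1/2$, and use the working model $F(c\mid x)=x$. Then $\FDR(\mS_K)=\Pr(\mS_K\ne\varnothing)/2$. A selection is made if the lowest-scoring calibration unit is non-null and the lowest of all $n+m$ scores belongs to a test unit. These events are independent, so $\FDR(\mS_K)\ge m/\{4(n+m)\}$. If $m/n$ does not tend to zero, asymptotic control therefore fails for all sufficiently small $a$.
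\end{example}

\begin{example}[The competitors must be restricted]\label{ex3}
Let the true and working models be $F(c\mid x)=\sqrt x$, so that $\pi_0=2/3$, and take $a=0.1$ and $m=100$. Consider the rule that selects every test unit with probability $0.15$ and none otherwise. Its FDR is exactly $0.1$, and its power is $0.15(1-\pi_0^m)$. The two-pass rule has limiting power below $0.09(1-\pi_0^m)$, as computed in Section~S3, and $\mS_{K^*}$ has no more. The same computation shows that the FDR of the two-pass rule tends to about $0.105$, which exceeds the target.
\end{example}

\section{Concluding Remarks}

The error analysis of likelihood-ratio selection reduces to the conditional binomial law and the convergence of $\sum k^{-2}$. The FDR bound never uses the form of the score, so it applies to any pretrained score without atoms. It does use the independence of that score from the calibration data. We make no claim about the variant in which \citet[Section~3.3]{QLLH} tune $\theta$ on the calibration sample, or about their weighted procedures. We have not tried to optimize $\delta_{n,m}$.

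\section*{Supplementary Material}

\subsection*{S1\quad Proof of Theorem~\ref{thm1}}

For part (a) we condition on the training data. The bounds do not depend on those data, so they also hold unconditionally. Put $q(t)=\Pr(Y_1\le c\mid\eta_1\le t)$, taken to be $0$ when the conditioning event has probability zero, and put $q_k=q(\eta_{(k)})$. We use two facts.

\begin{itemize}
\item[(B)] Fix $t$. Given which units of an i.i.d.\ sample have score at most $t$, the null indicators of those units are independent Bernoulli$\{q(t)\}$ variables. This holds because the conditioning imposes a separate event on each of several independent units.
\item[(M)] If $W$ is Binomial$(r,p)$, then $\e(W-rp)^4\le r/4+3r(r-1)/16\le r^2$. To see this, expand the fourth power and note that a centered Bernoulli variable has second and fourth moments at most $1/4$.
\end{itemize}

\noindent\textbf{The test sample.} Condition on the calibration data and on $\mS_K$. By (B), the number of selected nulls is Binomial$(|\mS_K|,q_K)$. Hence
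\begin{equation}\label{test}
\FDR(\mS_K)=\e\{q_K\,I(\mS_K\ne\varnothing)\}.
\end{equation}

\noindent\textbf{The calibration sample.} Fix $k\ge1$. Condition on which unit has rank $k$, on its score, and on which units have smaller scores. Applied to the other $n-1$ units, (B) shows that $V_{k-1}$ is Binomial$(k-1,q_k)$. Put $d_k=|\widehat q_k-q_k|+1/k$ and $d_0=0$. Since $kd_k\le|V_{k-1}-(k-1)q_k|+2$, fact (M) and Minkowski's inequality give
\begin{equation}\label{cal}
\e(d_k^4\mid\eta_{(k)})\le\left(\frac{\sqrt{k-1}+2}{k}\right)^4\le\frac{81}{k^2}.
\end{equation}

\noindent\textbf{The sum over ranks.} The set $\mS_k$ depends on the calibration data only through $\eta_{(k)}$. By symmetry, each test score falls below $\eta_{(k)}$ with probability $k/(n+1)$, so $\Pr(\mS_k\ne\varnothing)\le\min(1,km/n)$. For \emph{any} random rank $L\in\{0,\ldots,n\}$, Jensen's inequality and \eqref{cal} now give
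\begin{equation}\label{key}
\bigl[\e\{d_L\,I(\mS_L\ne\varnothing)\}\bigr]^4
\le\sum_{k=1}^n\e\{d_k^4\,I(\mS_k\ne\varnothing)\}
\le\sum_{k=1}^n\frac{81}{k^2}\min\Bigl(1,\frac{km}{n}\Bigr)
\le\delta_{n,m}^4 .
\end{equation}
As $q_K\le\widehat q_K+d_K\le a+d_K$, inequality \eqref{upper} follows from \eqref{test} and \eqref{key}.

\medskip
\noindent\textbf{The two-sided bound.} Let $K\ge1$. If $\widehat q_n\le a$, then $K=n$. Otherwise $K<n$, and maximality gives $V_K+1\ge V_{K+1}>aK$, so $a-1/K<\widehat q_K\le a$. In both cases $|q_K-\min(a,\widehat q_n)|\le d_K$. Since $\e|\widehat q_n-\pi_0|\le n^{-1/2}$, inequality \eqref{twosided} also follows from \eqref{test} and \eqref{key}.

\medskip
\noindent\textbf{Part (b).} We no longer condition on the training data. Let $P$ be the law of $\bX$. By Condition~\ref{cond}(i), (ii) and bounded convergence,
\begin{equation}\label{eps}
\epsilon_n:=\int|F(c\mid\bx;\widehat\theta_n)-F(c\mid\bx;\theta^*)|\,dP(\bx)=o_p(1).
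\end{equation}
Because $F(c\mid\bX;\theta^*)<1$ almost surely, it follows that $\eta_{n+j}-R(\bX_{n+j};\theta^*)=o_p(1)$ for each $j$. Moreover, $R(\bX;\theta^*)$ has no atom at $\eta^{\rm opt}$. So with probability tending to one, $\mS_K$ equals $\{j:R(\bX_{n+j};\theta^*)\le\eta^{\rm opt}\}$. This set is nonempty with probability $1-(1-b)^m$, and \eqref{twosided} gives the limit. \qed

\subsection*{S2\quad Proof of Theorem~\ref{thm2}}

For a region $B$, put
\[
\mu(B)=\Pr(\bX\in B),\qquad \nu(B)=\Pr(\bX\in B,\,Y\le c),\qquad \gamma(B)=\mu(B)-\nu(B),
\]
and let $Q(B)=\nu(B)/\mu(B)$, with $0/0=0$. As in \eqref{test}, the rule with fixed region $B$ has FDR $f(B)=Q(B)\varphi\{\mu(B)\}$. Given which test units are non-null, each of them is selected with probability $\gamma(B)/(1-\pi_0)$. The power is therefore $\kappa\gamma(B)$, where $\kappa=(1-\pi_0^m)/(1-\pi_0)$. Here $\pi_0<1$, by correct specification and Condition~\ref{cond}(iii). Let $A=\{\bx:R(\bx;\widehat\theta_n)\le\eta_{(K^*)}\}$ be the region of $\mS_{K^*}$, so that $Q(A)=q_{K^*}$.

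\medskip
\noindent\textbf{Part (a).} Let $G$ be the distribution function of a score given the training data. Given also $\eta_i$, the rank of calibration unit $i$ is one plus a Binomial$\{n-1,G(\eta_i)\}$ variable. By (M) and Minkowski's inequality, its deviation from $nG(\eta_i)$ has fourth moment at most $16n^2$. Summing over $i$ gives
\begin{equation}\label{rank}
\e\max_{k}|G(\eta_{(k)})-k/n|^4\le16/n .
\end{equation}
Thus $\mu(A)=K^*/n+o_p(1)$. Next, \eqref{key} with $L=K^*$ gives $\e[\,|\widehat q_{K^*}-Q(A)|\,\varphi\{\mu(A)\}]\le\delta_{n,m}$. Since $\varphi$ is $m$-Lipschitz,
\begin{equation}\label{budget}
f(A)=\widehat q_{K^*}\varphi(K^*/n)+o_p(1)\le a+o_p(1).
\end{equation}
This proves (a), the unconditional statement following by bounded convergence.

\medskip
\noindent\textbf{Part (b).} We first check that the level is used up when $K^*<n$. In that case $\widehat q_k\varphi(k/n)>a$ at $k=K^*+1$. As $\varphi(u)\le mu$, this forces $k>an/m$. Passing from $k$ to $k-1$ changes the product by at most $1/k+m/n=O(1/n)$. By \eqref{budget},
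\begin{equation}\label{full}
f(A)\ge a-o_p(1)\quad\text{on }\{K^*<n\}.
\end{equation}

For $n\ge m/a$ we have $K^*\ge1$, so $A=\{\bx:\widehat p(\bx)\le t\}$ for some $t\in[0,1]$, where $\widehat p=F(c\mid\cdot\,;\widehat\theta_n)$. Let $B=B_n$ be the region of $\mathcal T$, and put $\Delta=\mu(B)-\mu(A)$. We integrate the pointwise inequalities $(\widehat p-t)(I_B-I_A)\ge0$ and $(\widehat p-t)I_A\le0$. Replacing $\widehat p$ by the true conditional null probability costs at most the quantity $\epsilon_n$ in \eqref{eps}, so
\begin{equation}\label{np}
\nu(B)-\nu(A)\ge t\Delta-\epsilon_n,\qquad \nu(A)-\epsilon_n\le t\mu(A).
\end{equation}
The first inequality gives $\gamma(B)-\gamma(A)\le(1-t)\Delta+\epsilon_n\le\Delta^++\epsilon_n$. By bounded convergence, it suffices to show that $\Delta^+=o_p(1)$.

On $\{K^*=n\}$, we have $\Delta\le1-\mu(A)=o_p(1)$. On $\{K^*<n\}$, \eqref{full} lets us assume that $f(A)\ge a/2$, whence $Q(A)\ge a/2$ and $\mu(A)\ge a/(2m)$. If $\Delta>0$, the two inequalities in \eqref{np} give
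\[
\nu(B)\ge\nu(A)-\epsilon_n+t\Delta\ge\{\nu(A)-\epsilon_n\}\frac{\mu(B)}{\mu(A)},
\]
and so $Q(B)\ge Q(A)-2m\epsilon_n/a$. Also $\varphi\{\mu(B)\}-\varphi\{\mu(A)\}\ge\Delta^m$, because $(x+\Delta)^m\ge x^m+\Delta^m$ for $x\ge0$. Therefore
\[
\frac a2\,\Delta^m\le f(B)-f(A)+\frac{2m\epsilon_n}{a}\le o_p(1),
\]
where the last step uses $\mathcal T\in\mathcal C$, \eqref{full} and \eqref{eps}.

\medskip
\noindent\textbf{Part (c).} Let $\widetilde K$ be the rank \eqref{K} computed at level $\widetilde a$. In the two-pass reading, $\widehat q_K\varphi(K/n)\le a$, so $K\le K^*$. In the implicit reading, $\widehat q_{\widetilde K}\le a/\varphi(\widetilde K/n)$, so $\widetilde K\le K^*$. In both readings, then, $\widehat b\le K^*/n$. Consequently $\widehat q_{K^*}\varphi(\widehat b)\le a$, which says that $\widehat q_{K^*}\le\widetilde a$. Hence $\widetilde K\ge K^*$. \qed

\subsection*{S3\quad Computation for Example~\ref{ex3}}

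The region $B=(0,u]$ has $Q(B)=\frac23\sqrt u$ and $\gamma(B)\le u$. Fix $\rho>0$. Summing \eqref{cal} over $k\ge\rho n$ and using \eqref{rank}, we find that $\widehat q_k-\frac23\sqrt{k/n}\to0$ in probability, uniformly over $k\ge\rho n$. So a run at a level tending to $\alpha\in(0,2/3)$ returns a region $(0,u]$ with $u\to(3\alpha/2)^2$ in probability.

The first pass gives $u\to0.0225$, and hence $\widetilde a\to\alpha_1=0.1/\varphi(0.0225)\approx0.1114$. The second pass gives $u\to u_1=(3\alpha_1/2)^2\approx0.0279$. The limiting power is at most $\kappa u_1=3u_1(1-\pi_0^m)<0.09(1-\pi_0^m)$. The limiting FDR is $\alpha_1\varphi(u_1)=0.1\,\varphi(u_1)/\varphi(0.0225)\approx0.105$.

\end{document}
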